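\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem*{rema*}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Tilings by a union of two boxes]{Classification of translational tilings by a union of two boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 52C22; Secondary 42B10}
\keywords{translational tiling, extended cube, Keller's theorem, weak tiling, Fuglede's conjecture.}

\begin{abstract}
An extended cube is a union of two non-overlapping axis-parallel boxes with a common vertex. Kolountzakis proved in 1998 that it tiles $\R^d$ by translations when the boxes meet in odd codimension, and conjectured that for general side lengths it does not tile when the codimension is even. We prove this conjecture in every dimension, under an explicit divisibility condition on the sides that cannot be omitted. We also treat two boxes in arbitrary relative position. We show that (1) if the sides avoid certain integer and half-integer ratios, then every translational tiling by their union is a lattice tiling from an explicit finite list, and (2) if parallel sides are incommensurable, then their union is spectral if and only if it tiles.
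\end{abstract}
\maketitle

\section{Introduction}

A bounded measurable set $T\subset\R^d$ \emph{tiles} if its translates $T+\lambda$, for $\lambda$ in some set $\Lambda$, cover almost every point of $\R^d$ exactly once. It is \emph{spectral} if $L^2(T)$ has an orthogonal basis of exponential functions. Fuglede \cite{fugl74} proved that a set which tiles with a lattice is spectral, and conjectured that tiles and spectral sets are the same. This is false in general (\cite{tao04}, \cite{zhan26}), but true for convex bodies (\cite{le-ma22}), for unions of two intervals (\cite{laba01}), and for unions of two non-overlapping translates of a cube (\cite{cfkl26}).

By a \emph{box} we mean a product of $d$ compact intervals of positive length. Removing a smaller box from a corner of a box gives a \emph{notched cube}. Stein \cite{stei90} found $(d-1)!$ lattice tilings by a notched cube, and Schmerl \cite{schm94} showed that there are no other translational tilings. Kolountzakis \cite{kolo98} recovered Stein's tilings by Fourier analysis and applied the same method to \emph{extended cubes}, that is, unions of two boxes with disjoint interiors and a common vertex. He proved that an extended cube tiles with a lattice if the intersection of the two boxes has odd codimension. For even codimension he conjectured that it does not tile, at least for general side lengths, and noted that this is clear in the plane. The question is Open Problem~4 in \cite{kolo04}. We answer it here, and go on to determine the tilings by two boxes in any position.

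We fix some notation for the statements. Let $Q$ and $R$ be boxes in $\R^d$ with disjoint interiors, and put $T=Q\cup R$. Their side lengths are $a_1,\dots,a_d$ and $c_1,\dots,c_d$, and their centers are $m_Q$ and $m_R$. After a translation and reflections, an extended cube has the form
\begin{equation}\label{eq:extended}
Q=\prod_{j=1}^d[0,a_j],\qquad R=\prod_{j\in N}[-c_j,0]\times\prod_{j\notin N}[0,c_j],
\end{equation}
where $N$ is a nonempty subset of $[d]=\{1,\dots,d\}$. The codimension of $Q\cap R$ is $|N|$. Our first theorem is obtained from Propositions~\ref{prop:suff} and~\ref{prop:nec}.

\begin{theo}\label{theo:main1}
Let $T$ be the extended cube \eqref{eq:extended}, and suppose that none of the ratios $c_j/a_j$ is an integer greater than one. Then the following are equivalent:
\begin{enumerate}
\item $T$ tiles,
\item $T$ is spectral,
\item $T$ tiles with a lattice,
\item $|N|$ is odd, or $a_j=c_j$ for some $j\in N$.
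\end{enumerate}
In particular, an extended cube of even codimension is neither a tile nor a spectral set if none of the ratios $c_j/a_j$ is an integer.
\end{theo}

\begin{rema*}
The hypothesis holds for general side lengths, and it holds whenever a translate of $R$ fits inside $Q$. The roles of $Q$ and $R$ can also be exchanged. So the theorem decides every extended cube except those for which some $c_i/a_i$ and some $a_j/c_j$ are both integers greater than one.

We do not classify these, but the equivalence does fail among them. For an integer $n\ge2$ and any $c>0$, take
\[
Q=[0,1]\times[0,1]\times[0,n],\qquad R=[-c,0]\times[-n,0]\times[0,1].
\]
With the lattice generated by $(0,1,1)$ and $(0,n,0)$, the box $Q$ tiles the slab $0\le x_1\le1$ and the box $R$ tiles the slab $-c\le x_1\le0$. Hence $T$ tiles, although $|N|=2$ and, for $c\ne1$, no two parallel sides are equal. Thus the reservation about side lengths in the conjecture is needed.
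\end{rema*}

Now let $Q$ and $R$ be in arbitrary position. For a permutation $\sigma$ of $[d]$ and $\eps\in\{\pm1\}^d$, let $L=L(\sigma,\eps)$ be the group generated by
\begin{equation}\label{eq:w}
\w_k=a_k\e_k+\eps_kc_{\sigma(k)}\e_{\sigma(k)}\qquad(k=1,\dots,d),
\end{equation}
and put
\[
s_L=m_R-m_Q+\tfrac12(\w_1+\dots+\w_d).
\]
We call $L$ \emph{cyclic} if $\sigma$ is a $d$-cycle and $\prod_{k=1}^d(-\eps_k)=-1$. The cyclic lattices are those used in \cite{kolo98}; for two squares they give the Pythagorean tiling. The second theorem is obtained from Lemma~\ref{lemm:cyclic} and Proposition~\ref{prop:class}.

\begin{theo}\label{theo:main2}
Suppose that none of the numbers $a_j/c_j$ and $2c_j/a_j$ is an integer. Then $T$ tiles with $\Lambda$ if and only if $\Lambda$ is a coset of a cyclic lattice $L$ with $s_L\in L$. In particular, such an extended cube of odd codimension has exactly $(d-1)!$ tilings up to translation.
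\end{theo}

\begin{rema*}
This is the counterpart of Schmerl's theorem for extended cubes. The closest earlier result is due to F\"uhrer \cite{fuhr22}. He proved that there is, up to symmetry, only one \emph{lattice} tiling by cubes of two given sizes in which no two equal cubes share a facet. Theorem~\ref{theo:main2} applies to any two cubes such that the longer side is not an integer multiple of the shorter, and it does not assume that $\Lambda$ is a lattice.
\end{rema*}

The third theorem is obtained from Theorem~\ref{theo:main2} and Proposition~\ref{prop:spectral}.

\begin{theo}\label{theo:main3}
Suppose that $a_j/c_j$ is irrational for every $j$. Then $T$ is spectral if and only if it tiles.
\end{theo}

All three proofs rest on one observation. In a tiling by boxes, almost every point lies in exactly one box. The same is true of certain generalized points, which we call systems of cuts. If no $c_j/a_j$ is an integer, then $R$ behaves toward these points as if it were much smaller than $Q$, whatever its actual size.

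Section~\ref{sec:prelim} collects the known facts that we use. In Section~\ref{sec:general} we introduce cuts and describe how copies of $Q$ are arranged around $R$. Section~\ref{sec:extended} applies this to extended cubes. We classify the tilings in Section~\ref{sec:class} and discuss spectrality in Section~\ref{sec:spectral}.

For positive real numbers $x$ and $y$, we write $x\mid y$ when $y/x$ is an integer.

\section{Preliminaries}\label{sec:prelim}

We recall weak tilings and cyclic lattices, and set up notation for boxes with a common vertex. General references are \cite{kolo04} and \cite{le-ma22}.

\medskip
\noindent\textbf{Weak tilings.}
A \emph{weak tiling} of $T$ will mean a positive locally finite Borel measure $\mu$ on $\R^d$ such that
\[
\one_T*\mu=1\ \text{ a.e.}\qquad\text{and}\qquad\mu(\{0\})=1.
\]
We write $\gamma(x)=\mu(\{x\})$. The \emph{weight} of the family consisting of the boxes $Q+\lambda$ $(\lambda\in E)$ and $R+\lambda$ $(\lambda\in E')$ is $\mu(E)+\mu(E')$. In particular, $Q$ and $R$ each have weight one.

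If $T$ tiles with $\Lambda$ and $\lambda\in\Lambda$, then the counting measure of $\Lambda-\lambda$ is a weak tiling. For spectral sets we use the following result.

\begin{theo}[{Lev--Matolcsi, \cite[Theorem 3.1 and the proof of Theorem 1.5]{le-ma22}}]\label{theo:LM}
A bounded spectral set has a weak tiling which is the Fourier transform of a positive measure, and hence is positive definite.
\end{theo}

\medskip
\noindent\textbf{Copies of $Q$ at the vertices of $R$.}
For $\xi,\omega\in\{\pm1\}^d$, put
\[
\lambda(\xi,\omega)=m_R-m_Q+\frac12\sum_{j=1}^d(\xi_jc_j+\omega_ja_j)\e_j .
\]
The point $m_R+\frac12\sum_j\xi_jc_j\e_j$ is a vertex of $R$, which we call the vertex $\xi$. It is also a vertex of $Q+\lambda(\xi,\omega)$, and this box extends from it in the directions $\omega_j\e_j$. We call the pair $(\xi,\omega)$ \emph{odd} or \emph{even} according to the parity of the number of $j$ with $\xi_j=\omega_j$. Thus
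\begin{equation}\label{eq:parity}
(\xi,\omega)\text{ is odd}\iff\prod_{j=1}^d(-\xi_j\omega_j)=-1 .
\end{equation}
For the extended cube \eqref{eq:extended}, we have $\lambda(\xi,\omega)=0$ when $\omega=(1,\dots,1)$ and $\xi_j=1$ exactly for $j\in N$. This pair has the parity of $|N|$.

\medskip
\noindent\textbf{Cyclic lattices.}
We say that $(\xi,\omega)$ is \emph{adapted} to $(\sigma,\eps)$ if $\omega_k=\eps_k\xi_{\sigma(k)}$ for all $k$. In this case, with $L=L(\sigma,\eps)$,
\begin{equation}\label{eq:adapted}
\lambda(\xi,\omega)=m_R-m_Q+\frac12\sum_{k=1}^d\omega_k\w_k\in s_L+L,\qquad
\prod_{k=1}^d(-\eps_k)=\prod_{j=1}^d(-\xi_j\omega_j).
\end{equation}
The next lemma is essentially due to Kolountzakis \cite{kolo98}. We repeat his argument in our notation. It does not require $Q$ and $R$ to have disjoint interiors.

\begin{lemm}\label{lemm:cyclic}
A cyclic lattice $L$ has covolume $\prod_ja_j+\prod_jc_j$. If $s_L\in L$, then the boxes $Q+\ell$ and $R+\ell$ $(\ell\in L)$ together tile $\R^d$.
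\end{lemm}

\begin{proof}
We have $\det(\w_1,\dots,\w_d)=\prod_ja_j-\prod_k(-\eps_k)\prod_jc_j$, which gives the covolume. It remains to show that $\widehat{\one_Q}+\widehat{\one_R}$ vanishes at each nonzero vector $u$ of the dual lattice. Here
\[
\widehat{\one_Q}(u)=e^{-2\pi i\langle m_Q,u\rangle}\prod_{k=1}^d\frac{\sin\pi a_ku_k}{\pi u_k},
\]
and similarly for $R$. The numbers $n_k=a_ku_k+\eps_kc_{\sigma(k)}u_{\sigma(k)}$ are integers.

Suppose that some coordinate of $u$ is zero. Since $\sigma$ is a $d$-cycle, there is $k$ with $u_k\ne0=u_{\sigma(k)}$. Then $a_ku_k$ is a nonzero integer, so $\widehat{\one_Q}(u)=0$. There is also $k$ with $u_k=0\ne u_{\sigma(k)}$, so $\widehat{\one_R}(u)=0$.

Otherwise we use
\[
\sin\pi a_ku_k=(-1)^{n_k}(-\eps_k)\sin\pi c_{\sigma(k)}u_{\sigma(k)},\qquad
e^{2\pi i\langle m_R-m_Q,u\rangle}=(-1)^{n_1+\dots+n_d},
\]
where the second equality comes from $s_L\in L$. These give $\widehat{\one_Q}(u)=-\widehat{\one_R}(u)$.
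\end{proof}

\section{General properties of weak tilings}\label{sec:general}

In this section $\mu$ is a weak tiling of $T=Q\cup R$. For functions $F_1,\dots,F_d$ on $\R$ and a box $B=\prod_j[y_j,y_j']$, put
\[
\Delta_F(B)=\prod_{j=1}^d\big(F_j(y_j')-F_j(y_j)\big).
\]

\begin{lemm}\label{lemm:formula}
If each $F_j$ is a bounded Borel function which is constant near $-\infty$ and constant near $+\infty$, then
\begin{equation}\label{eq:formula}
\int\big(\Delta_F(Q+\lambda)+\Delta_F(R+\lambda)\big)\,d\mu(\lambda)=\prod_{j=1}^d\big(F_j(+\infty)-F_j(-\infty)\big).
\end{equation}
\end{lemm}

\begin{proof}
Choose $M$ such that every $F_j$ is constant on $(-\infty,-M]$ and on $[M,\infty)$. If the $F_j$ are smooth, then $\Delta_F(B)=\int_B\prod_jF_j'(x_j)\,dx$, and \eqref{eq:formula} follows by integrating $\one_T*\mu=1$ against $\prod_jF_j'(x_j)$.

For fixed $M$, the integrand in \eqref{eq:formula} vanishes outside a fixed compact set. So the formula is preserved under uniformly bounded pointwise limits in any one of the $F_j$. The monotone class theorem, applied to $F_1,\dots,F_d$ in turn, completes the proof.
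\end{proof}

Let
\[
\Gamma_j=\{pa_j+qc_j\mid p,q\in\Z_{\ge0}\}.
\]
We shall often use the following implications, and those obtained by exchanging $a_j$ and $c_j$:
\begin{equation}\label{eq:divide}
c_j\in a_j+\Gamma_j\ \Longrightarrow\ a_j\mid c_j,\qquad\quad
2c_j\in a_j+\Gamma_j\ \Longrightarrow\ a_j\mid 2c_j .
\end{equation}

\begin{defi}
A \emph{$j$-cut} is a Borel set $H\subset\R$ with $H+\Gamma_j\subset H$ which contains a neighborhood of $+\infty$ and is disjoint from a neighborhood of $-\infty$. An interval $[y,y']$ \emph{crosses} $H$ if $y\notin H$ and $y'\in H$. A \emph{system of cuts} consists of a $j$-cut $H_j$ for each $j$. A box crosses the system if its $j$th side crosses $H_j$ for every $j$.
\end{defi}

When the cuts are half-lines, crossing the system amounts to containing a given point, up to a convention on the boundary. In general, take $F_j=\one_{H_j}$ and let $B$ be a translate of $Q$ or $R$. Since $H_j+\Gamma_j\subset H_j$, the number $\Delta_F(B)$ is $1$ if $B$ crosses the system and $0$ otherwise. So Lemma~\ref{lemm:formula} gives the following.

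\begin{coro}\label{coro:cut}
The boxes which cross a given system of cuts have total weight one.
\end{coro}

The next lemma extends Keller's theorem \cite{kell30} that any two translation vectors of a tiling by unit cubes differ by a nonzero integer in some coordinate. For weak tilings by the unit cube, see \cite{cfkl26}. The semigroup generated by the side lengths appears in dimension one in \cite[Section 3]{klm25}.

\begin{lemm}\label{lemm:keller}
For $\mu$-almost every $\lambda\ne0$ there are $i$ and $j$ such that $|\lambda_i|\in a_i+\Gamma_i$ and $|\lambda_j|\in c_j+\Gamma_j$.
\end{lemm}

\begin{proof}
By symmetry it suffices to find $i$, and we may assume $Q=\prod_j[0,a_j]$. For rational $t$, the set
\[
H_{j,t}=\big((a_j+\Gamma_j)\cup[t,\infty)\big)\setminus(-\Gamma_j)
\]
is a $j$-cut crossed by $[0,a_j]$. Hence $Q$ crosses each of the countably many systems $(H_{j,t_j})_j$. Since $Q$ has weight one, Corollary~\ref{coro:cut} shows that for $\mu$-almost every $\lambda\ne0$ the box $Q+\lambda$ crosses none of them.

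On the other hand, if $|\lambda_j|\notin a_j+\Gamma_j$, then $[\lambda_j,\lambda_j+a_j]$ crosses $H_{j,t}$ for every rational $t$ in its interior. So this cannot happen for all $j$.
\end{proof}

We abbreviate $\gamma(\lambda(\xi,\omega))$ to $\gamma(\xi,\omega)$.

\begin{prop}\label{prop:stochastic}
Suppose that $a_j\nmid c_j$ for every $j$. Then $\gamma(\xi,\omega)=0$ for every even pair, and
\[
\sum_\omega\gamma(\xi,\omega)=1\ \text{ for each }\xi,\qquad\sum_\xi\gamma(\xi,\omega)=1\ \text{ for each }\omega .
\]
\end{prop}

\begin{proof}
We may assume $R=\prod_j[0,c_j]$. Let $x$ be the vertex $\xi$ of $R$, and apply \eqref{eq:formula} with $F_j=\one_{\{x_j\}}$. The right side is zero, and only boxes with a vertex at $x$ contribute to the left side.

If $R+\lambda$ has a vertex at $x$, then $\lambda_j\in\{0,\pm c_j\}$ for all $j$. By Lemma~\ref{lemm:keller} and \eqref{eq:divide}, this box has weight zero unless $\lambda=0$. Now $\Delta_F(R)=\prod_j\xi_j$ and $\Delta_F(Q+\lambda(\xi,\omega))=\prod_j(-\omega_j)$. In view of \eqref{eq:parity}, we get
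\begin{equation}\label{eq:row}
\sum_{\omega:\ (\xi,\omega)\text{ odd}}\gamma(\xi,\omega)-\sum_{\omega:\ (\xi,\omega)\text{ even}}\gamma(\xi,\omega)=1\qquad\text{for each }\xi .
\end{equation}

Next, fix $M>\max_j(a_j+c_j)$ and consider the $j$-cuts
\begin{equation}\label{eq:corner}
H_j^{+}=\R\setminus\big((c_j-\Gamma_j)\cup(-\infty,-M]\big),\qquad H_j^{-}=\Gamma_j\cup[M,\infty).
\end{equation}
By \eqref{eq:divide} we have $c_j-a_j\notin\Gamma_j$. Hence $[0,a_j]$ and $[c_j,c_j+a_j]$ cross $H_j^+$, while $[-a_j,0]$ and $[c_j-a_j,c_j]$ cross $H_j^-$. Let $H^\omega$ be the system whose $j$th cut is $H_j^+$ or $H_j^-$ according to the sign of $\omega_j$. Then $Q+\lambda(\xi,\omega)$ crosses $H^\omega$ for every $\xi$, so Corollary~\ref{coro:cut} gives
\begin{equation}\label{eq:column}
\sum_\xi\gamma(\xi,\omega)\le1\qquad\text{for each }\omega .
\end{equation}

Summing \eqref{eq:row} over $\xi$, the weight of the odd pairs minus the weight of the even pairs is $2^d$. Summing \eqref{eq:column} over $\omega$, the weight of all pairs is at most $2^d$. Therefore the even pairs have weight zero and \eqref{eq:column} is always an equality. The statement about the sum over $\omega$ now follows from \eqref{eq:row}.
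\end{proof}

The last lemma of this section will force the permutation in \eqref{eq:w} to be a single cycle. For $I\subset[d]$, let $P_I$ be the set of pairs $(\xi,\omega)$ with $\xi_j=1$ for $j\in I$ and $\omega_j=1$ for $j\notin I$.

\begin{lemm}\label{lemm:face}
Suppose that $a_j\nmid c_j$ for every $j$, and let $I$ be a nonempty proper subset of $[d]$. Then
\[
\sum_{(\xi,\omega)\in P_I}\gamma(\xi,\omega)\prod_{j\in I}\omega_j=0 .
\]
\end{lemm}

\begin{proof}
We keep the notation of the previous proof. Apply \eqref{eq:formula} with $F_j=\one_{\{c_j\}}$ for $j\in I$ and $F_j=\one_{H_j^+}$ for $j\notin I$. The right side is zero.

Suppose that $\Delta_F(R+\lambda)\ne0$. For $j\in I$ we have $\lambda_j\in\{0,c_j\}$. For $j\notin I$ we have $\lambda_j\notin H_j^+$ and $\lambda_j+c_j\in H_j^+$. The first of these two conditions gives $\lambda_j\notin a_j+\Gamma_j$, because $c_j-a_j\notin\Gamma_j$. The second gives $\lambda_j\notin-\Gamma_j$. So $\lambda\ne0$, and $|\lambda_j|\notin a_j+\Gamma_j$ for all $j$. By Lemma~\ref{lemm:keller}, the copies of $R$ contribute nothing.

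Suppose that $\Delta_F(Q+\lambda)\ne0$. For $j\in I$, the $j$th side of $Q+\lambda$ is $[c_j,c_j+a_j]$ or $[c_j-a_j,c_j]$; put $\omega_j=1$ or $\omega_j=-1$ accordingly. For $j\notin I$ put $\omega_j=1$. Then $Q+\lambda$ crosses $H^\omega$. Since \eqref{eq:column} is an equality, the boxes $Q+\lambda(\xi,\omega)$ carry the whole weight of the boxes crossing $H^\omega$. So, outside a $\mu$-null set, $\lambda=\lambda(\xi,\omega)$ with $(\xi,\omega)\in P_I$. Conversely, $\Delta_F(Q+\lambda(\xi,\omega))=\prod_{j\in I}(-\omega_j)$ for every pair in $P_I$. This proves the lemma.
\end{proof}

\section{Extended cubes}\label{sec:extended}

In this section $T$ is the extended cube \eqref{eq:extended}. The case of odd codimension in the first proposition is the theorem of \cite{kolo98}.

\begin{prop}\label{prop:suff}
If $|N|$ is odd, or $a_j=c_j$ for some $j\in N$, then $T$ tiles with a lattice.
\end{prop}

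\begin{proof}
Suppose that $|N|$ is odd, and let $(\xi,\omega)$ be an odd pair with $\lambda(\xi,\omega)=0$. Choose any $d$-cycle $\sigma$ and put $\eps_k=\omega_k\xi_{\sigma(k)}$. By \eqref{eq:parity} and \eqref{eq:adapted}, the lattice $L=L(\sigma,\eps)$ is cyclic and $s_L\in L$. So Lemma~\ref{lemm:cyclic} applies.

Suppose that $|N|$ is even and $a_j=c_j$ with $j\in N$. Deleting the $j$th coordinate gives an extended cube of odd codimension, which tiles $\R^{d-1}$ with a lattice $L'$. Then $T$ tiles with $L'\oplus\Z a_j\e_j$.
\end{proof}

\begin{prop}\label{prop:nec}
Suppose that none of the ratios $c_j/a_j$ is an integer greater than one. If $T$ has a weak tiling, then $|N|$ is odd or $a_j=c_j$ for some $j\in N$.
\end{prop}

\begin{proof}
Let $\mu$ be a weak tiling, and assume that $a_j\ne c_j$ for all $j\in N$. We first remove the coordinates $j\notin N$ with $a_j=c_j$. If $j=d$ is one of them, then $T=T'\times[0,a_d]$. Define a measure on $\R^{d-1}$ by
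\[
\mu'(E)=\int_{E\times\R}\max\{0,\,1-|\lambda_d|/a_d\}\,d\mu(\lambda).
\]
Averaging $\one_T*\mu=1$ over $0\le x_d\le a_d$ gives $\one_{T'}*\mu'=1$ a.e. This implies $\mu'(\{0\})\le1$, and the reverse inequality is clear. So $\mu'$ is a weak tiling of the extended cube $T'$, which has the same set $N$.

We may therefore assume that $a_j\nmid c_j$ for every $j$. There is a pair $(\xi,\omega)$ with the parity of $|N|$ such that $\lambda(\xi,\omega)=0$. Since $\gamma(\xi,\omega)=\gamma(0)=1$, this pair is odd by Proposition~\ref{prop:stochastic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main1}]
Each of (1) and (2) gives a weak tiling, and so implies (4) by Proposition~\ref{prop:nec}. Proposition~\ref{prop:suff} shows that (4) implies (3). Finally, (3) implies (1) trivially, and it implies (2) by \cite{fugl74}.
\end{proof}

\section{Classification of tilings}\label{sec:class}

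We return to two boxes in arbitrary position. In this section we assume that $c_j\nmid a_j$ and $a_j\nmid2c_j$ for every $j$, and we prove the following.

\begin{prop}\label{prop:class}
If $T$ tiles with $\Lambda$, then $\Lambda$ is a coset of a cyclic lattice $L$ with $s_L\in L$.
\end{prop}

Fix such a $\Lambda$. We call the boxes $Q+\lambda$ and $R+\lambda$ $(\lambda\in\Lambda)$ the \emph{$Q$-tiles} and the \emph{$R$-tiles}. The results of Section~\ref{sec:general} apply to the counting measure of $\Lambda-\lambda$ for every $\lambda\in\Lambda$, and also with $Q$ and $R$ exchanged. Proposition~\ref{prop:stochastic} gives two facts.
\begin{enumerate}
\item[(V1)] A vertex of any tile is a vertex of exactly one $Q$-tile and exactly one $R$-tile.
\item[(V2)] For each $R$-tile, the map $\xi\mapsto\omega$ which assigns to a vertex the direction of the $Q$-tile at that vertex is a bijection of $\{\pm1\}^d$. The pairs $(\xi,\omega)$ obtained in this way are odd.
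\end{enumerate}
Let $D$ be the set of vectors whose $j$th coordinate lies in $\{0,\pm c_j\}$ for every $j$. Lemma~\ref{lemm:keller} and \eqref{eq:divide} give two more.
\begin{enumerate}
\item[(V3)] A translate of $D$ contains at most one point of $\Lambda$.
\item[(V4)] No two points of $\Lambda$ differ by $a_k\e_k$.
\end{enumerate}

\begin{lemm}\label{lemm:local}
For each $\lambda\in\Lambda$ there is a pair $(\sigma,\eps)$ with the following properties, where $\w_k(\lambda)$ denotes the vector \eqref{eq:w} for this pair.
\begin{enumerate}
\item $\lambda\pm\w_k(\lambda)$ is the unique point of $\Lambda$ in $\lambda\pm a_k\e_k+D$.
\item The pairs $(\xi,\omega)$ given by {\rm(V2)} for $R+\lambda$ are exactly those adapted to $(\sigma,\eps)$.
\end{enumerate}
\end{lemm}

\begin{proof}
Fix $k$, and let $E^\pm$ be the set of vertices of $R+\lambda$ at which $\omega_k=\pm1$. Each of these two sets has $2^{d-1}$ elements by (V2).

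If $x\in E^+$, then $x+a_k\e_k$ is a vertex of the $Q$-tile at $x$. By (V1) it is a vertex of an $R$-tile $R+\lambda'$, and then $\lambda'=\lambda+a_k\e_k+y$ with $y\in D$. The vector $y$ does not depend on $x$ by (V3), and it is nonzero by (V4). Every point of $E^+$ is therefore a common vertex of $R+\lambda$ and $R+\lambda+y$. If $y$ has $r$ nonzero coordinates, there are only $2^{d-r}$ such vertices, so $r=1$.

Write $y=\eps_kc_{\sigma(k)}\e_{\sigma(k)}$. Then $E^+$ is the vertex set of the facet $\xi_{\sigma(k)}=\eps_k$, and $E^-$ is the vertex set of the opposite facet. The same argument applied to $E^-$ must then produce the point $\lambda-a_k\e_k-y$ of $\Lambda$. This proves (1) and shows that $\omega_k=\eps_k\xi_{\sigma(k)}$. Finally, $\sigma$ is a permutation because $\xi\mapsto\omega$ is bijective.
\end{proof}

\begin{lemm}\label{lemm:constant}
We have $\w_k(\lambda\pm\w_i(\lambda))=\w_k(\lambda)$ for all $\lambda\in\Lambda$ and all $i,k$.
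\end{lemm}

\begin{proof}
For $i=k$ this follows from the uniqueness in Lemma~\ref{lemm:local}~(1). Let $i\ne k$, and put $\lambda'=\lambda+\w_i(\lambda)$ and $\lambda''=\lambda+\w_k(\lambda)$.

Choose a vertex $x$ of $R+\lambda$ at which $\omega_i=\omega_k=1$. The vertex $x+a_i\e_i$ of the $Q$-tile at $x$ is a vertex of $R+\lambda'$, and the tile extends from there in the direction $\e_k$. Hence $x+a_i\e_i+a_k\e_k$ is a vertex of $R+\lambda'+\w_k(\lambda')$. In the same way it is a vertex of $R+\lambda''+\w_i(\lambda'')$. By (V1) these two $R$-tiles coincide. Writing $y_k(\cdot)=\w_k(\cdot)-a_k\e_k$, we obtain
\[
y_i(\lambda)+y_k(\lambda')=y_k(\lambda)+y_i(\lambda'').
\]
Each of the four vectors lies on a coordinate axis. The two on the left lie on different axes, since $y_i(\lambda)=y_i(\lambda')$. So the two on the right are the same two vectors in some order. As $y_k(\lambda)\ne y_i(\lambda)$, we get $y_k(\lambda)=y_k(\lambda')$.

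This proves the statement with the plus sign. Applying it at the point $\lambda-\w_i(\lambda)$ gives the statement with the minus sign.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:class}]
We may assume $0\in\Lambda$. Let $(\sigma,\eps)$ be the pair given by Lemma~\ref{lemm:local} for $\lambda=0$, and let $L=L(\sigma,\eps)$. Lemma~\ref{lemm:constant} shows that $L\subset\Lambda$. The adapted pairs are odd by (V2), so $\prod_k(-\eps_k)=-1$ by \eqref{eq:adapted}.

If a nonempty proper subset $I$ of $[d]$ were invariant under $\sigma$, then $P_I$ would contain exactly one adapted pair. The sum in Lemma~\ref{lemm:face} would then be $\pm1$, which is impossible. Hence $\sigma$ is a $d$-cycle and $L$ is cyclic.

The translates $T+\ell$ $(\ell\in L)$ do not overlap, and the covolume of $L$ equals the volume of $T$ by Lemma~\ref{lemm:cyclic}. So they already tile, and $\Lambda=L$. Finally, $\lambda(\xi,\omega)\in\Lambda$ for the adapted pairs, so $s_L\in L$ by \eqref{eq:adapted}.
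\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main2}]
The equivalence follows from Lemma~\ref{lemm:cyclic} and Proposition~\ref{prop:class}. Let $T$ be an extended cube of odd codimension, with $\lambda(\xi,\omega)=0$. If $T$ tiles with a lattice $L$, then Lemma~\ref{lemm:local}~(1) shows that $L$ determines $(\sigma,\eps)$. By Lemma~\ref{lemm:local}~(2) the pair $(\xi,\omega)$ is adapted, so $\sigma$ determines $\eps$. Each of the $(d-1)!$ cycles $\sigma$ occurs, by the proof of Proposition~\ref{prop:suff}.
\end{proof}

\section{Spectrality}\label{sec:spectral}

In this section we assume that every $a_j/c_j$ is irrational. Theorem~\ref{theo:main2} shows that if $T$ tiles, then it tiles with a lattice, so it is spectral. By Theorem~\ref{theo:LM}, the following proposition gives the converse.

\begin{prop}\label{prop:spectral}
If $T$ has a positive definite weak tiling, then $s_L\in L$ for some cyclic lattice $L$. In particular, $T$ tiles.
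\end{prop}

Let $\mu$ be such a weak tiling. The function $\gamma$ is positive definite, and in particular even. Indeed, if $\varphi$ is a continuous positive definite function with compact support and $\varphi(0)=1$, then $\gamma$ is the pointwise limit of the positive definite functions $x\mapsto\int\varphi(n(x-y))\,d\mu(y)$.

For $z\in\Z^d$ write $az=\sum_jz_ja_j\e_j$ and $cz=\sum_jz_jc_j\e_j$. The vectors $az+cy$ $(z,y\in\Z^d)$ form a free abelian group $G$ of rank $2d$. Let $t$ be the lowest vertex of $R$ minus the lowest vertex of $Q$. All the vectors $\lambda(\xi,\omega)$ and $s_L$ lie in $t+G$. By Bochner's theorem, there is a probability measure $\nu$ on the group of characters of the discrete group $G+\Z t$ such that
\[
\gamma(x)=\int\chi(x)\,d\nu(\chi)\qquad(x\in G+\Z t).
\]
Put $\alpha_j=\chi(a_j\e_j)$ and $\beta_j=\chi(c_j\e_j)$. Lemma~\ref{lemm:keller} gives $\gamma(az)=\gamma(cz)=0$ for $z\ne0$. So each of $(\alpha_1,\dots,\alpha_d)$ and $(\beta_1,\dots,\beta_d)$ is uniformly distributed on the $d$-torus.

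Applying \eqref{eq:formula} to indicator functions of points, and using that $\gamma$ is even, we obtain
\[
\sum_{z\in\{0,1\}^d}(-1)^{z_1+\dots+z_d}\big(\gamma(x+az)+\gamma(x+t+cz)\big)=0\qquad\text{for all }x .
\]
By the uniqueness theorem for Fourier transforms, this means that
\begin{equation}\label{eq:spectral}
\prod_{j=1}^d(1-\alpha_j)=-\chi(t)\prod_{j=1}^d(1-\beta_j)\qquad\nu\text{-a.e.}
\end{equation}

\begin{lemm}\label{lemm:trivial}
For $\nu$-almost every $\chi$ there is exactly one pair $(\sigma,\eps)$ such that $\chi$ is trivial on $L(\sigma,\eps)$.
\end{lemm}

\begin{proof}
Let $f_m$ be the $m$th elementary symmetric function of the numbers $\alpha_j+\bar\alpha_j$, and let $g_m$ be that of the numbers $\beta_j+\bar\beta_j$. If $Z_m$ is the set of vectors in $\{0,\pm1\}^d$ with exactly $m$ nonzero entries, then
\[
f_m=\sum_{z\in Z_m}\chi(az),\qquad g_m=\sum_{z\in Z_m}\chi(cz).
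\]
In $L^2(\nu)$, the $f_m$ are therefore mutually orthogonal, $\|f_m\|^2=\|g_m\|^2=|Z_m|$, and
\[
\langle f_m,g_n\rangle=\sum_{z\in Z_m}\sum_{y\in Z_n}\gamma(az+cy)\ge0 .
\]

Fix $z$, and consider the boxes $Q+az+cy$ with $y\in\{0,\pm1\}^d$. Their $j$th sides have left endpoints $b_j-2c_j$, $b_j-c_j$, $b_j$ for some $b_j$. Since none of $-a_j$, $c_j-a_j$, $2c_j-a_j$ lies in $\Gamma_j$, these sides all cross the cut $\R\setminus((b_j-\Gamma_j)\cup(-\infty,-M])$ for large $M$. By Corollary~\ref{coro:cut} the boxes have total weight at most one. Hence
\begin{equation}\label{eq:mass}
\sum_{n=0}^d\langle f_m,g_n\rangle\le|Z_m| .
\end{equation}

Taking squared absolute values in \eqref{eq:spectral} gives $\sum_n(-2)^{-n}f_n=\sum_n(-2)^{-n}g_n$. The inner product with $f_m$ yields
\begin{equation}\label{eq:pairing}
|Z_m|=\sum_{n=0}^d(-2)^{m-n}\langle f_m,g_n\rangle .
\end{equation}
We prove $f_m=g_m$ by induction on $m$. If $f_n=g_n$ for $n<m$, then the terms with $n<m$ in \eqref{eq:pairing} vanish. The terms with $n>m$ have coefficients at most $1/2$, so \eqref{eq:mass} forces $\langle f_m,g_m\rangle=|Z_m|$. Thus $\|f_m-g_m\|=0$.

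It follows that, almost everywhere, the numbers $\alpha_k+\bar\alpha_k$ are a permutation of the numbers $\beta_j+\bar\beta_j$. That is, $\alpha_k=\beta_{\sigma(k)}^{-\eps_k}$ for some $(\sigma,\eps)$ and all $k$, which says that $\chi(\w_k)=1$. The pair is unique because the $2d$ numbers $\beta_j^{\pm1}$ are distinct almost everywhere.
\end{proof}

For $L=L(\sigma,\eps)$, let $X_L$ be the set of characters trivial on $L$, and put $p_L=\nu(X_L)$. By dominated convergence,
\begin{equation}\label{eq:mean}
\int_{X_L}\chi(x)\,d\nu(\chi)=\lim_{n\to\infty}\frac1{(2n+1)^d}\sum_{z\in\Z^d\cap[-n,n]^d}\gamma\Big(x+\sum_kz_k\w_k\Big)
\end{equation}
for $x\in G+\Z t$. In the sums below, $L$ runs over the groups $L(\sigma,\eps)$ with $p_L>0$.

\begin{lemm}\label{lemm:mixture}
If $p_L>0$, then $\prod_k(-\eps_k)=-1$. Moreover,
\[
\gamma(x)=\sum_Lp_L\one_L(x)\quad(x\in G),\qquad\gamma(x)=\sum_Lp_L\one_L(x-s_L)\quad(x\in t+G).
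\]
\end{lemm}

\begin{proof}
Let $W$ be the group of signed permutations of the coordinates of $\Z^d$. By Lemma~\ref{lemm:trivial}, we have $\sum_{g\in W}\chi(a(gz))=\sum_{g\in W}\chi(c(gz))$ almost everywhere. If $y$ and $z$ have different Euclidean lengths, then the right side is orthogonal to $\sum_{h\in W}\chi(c(hy))$. Hence
\[
\sum_{g,h\in W}\gamma\big(a(gz)-c(hy)\big)=0 .
\]
All the terms are nonnegative, so $\gamma(az+cy)=0$ unless $|z|=|y|$.

Let $x\in G\setminus L$. Then $x\equiv cy_0\pmod L$ for some $y_0\ne0$, and the points of $x+L$ are $az+c(gz+y_0)$ $(z\in\Z^d)$ for a fixed $g\in W$. The equation $|gz+y_0|=|z|$ defines an affine hyperplane, so the limit in \eqref{eq:mean} is zero. Therefore
\begin{equation}\label{eq:haar}
\int_{X_L}\chi(x)\,d\nu(\chi)=p_L\one_L(x)\qquad(x\in G).
\end{equation}
Summing over $L$ gives the first formula.

On $X_L$, the factor $1-\alpha_k$ equals $1-\beta_{\sigma(k)}$ if $\eps_k=-1$, and it equals $-\beta_{\sigma(k)}^{-1}(1-\beta_{\sigma(k)})$ if $\eps_k=1$. Also, $\prod_j(1-\beta_j)\ne0$ almost everywhere, and
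\[
s_L\equiv t+\sum_{k:\ \eps_k=1}c_{\sigma(k)}\e_{\sigma(k)}\pmod L
\]
by \eqref{eq:adapted}. So \eqref{eq:spectral} gives $\chi(s_L)=-\prod_k(-\eps_k)$ almost everywhere on $X_L$. The right side of \eqref{eq:mean} is nonnegative for $x=s_L$, so this constant is $1$ when $p_L>0$. The second formula now follows by applying \eqref{eq:haar} to $x-s_L$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:spectral}]
We first show that every $L$ with $p_L>0$ is cyclic. Let $I$ be a nonempty set of the smallest size which is invariant under the permutation of some such $L$. Suppose that $I\ne[d]$.

Since $G$ is free of rank $2d$, we have $\lambda(\xi,\omega)-s_L\in L$ exactly when $(\xi,\omega)$ is adapted to $(\sigma,\eps)$. So Lemmas~\ref{lemm:face} and~\ref{lemm:mixture} give
\begin{equation}\label{eq:final}
\sum_Lp_Ln_L=0,\qquad\text{where}\quad n_L=\sum_{\substack{(\xi,\omega)\in P_I\\ \text{adapted to }(\sigma,\eps)}}\ \prod_{j\in I}\omega_j .
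\end{equation}
If $\sigma(I)\ne I$, choose $k\in I$ with $\sigma(k)\notin I$. Changing the signs of both $\omega_k$ and $\xi_{\sigma(k)}$ is a sign-reversing involution on the terms of $n_L$, so $n_L=0$.

If $\sigma(I)=I$, then $n_L=\prod_{k\in I}\eps_k$, and $I$ is a cycle of $\sigma$ by minimality. We claim that $\prod_{k\in I}(-\eps_k)=-1$. Otherwise there are signs $\theta_k$ $(k\in I)$ with $\theta_{\sigma(k)}=-\eps_k\theta_k$. The vector $\sum_{k\in I}\theta_k\w_k$ then has $j$th coordinate $\pm(a_j-c_j)$ for $j\in I$, and its other coordinates are zero. It has weight at least $p_L>0$ by Lemma~\ref{lemm:mixture}, which contradicts Lemma~\ref{lemm:keller}. Hence $n_L=(-1)^{|I|+1}$.

The second case occurs for at least one $L$, so the sum in \eqref{eq:final} cannot vanish. Therefore $I=[d]$, and every $L$ with $p_L>0$ is cyclic.

Fix such an $L$. By Lemma~\ref{lemm:cyclic}, applied to $Q$ and $R-s_L$, the boxes $Q+\ell$ and $R-s_L+\ell$ $(\ell\in L)$ tile $\R^d$. They all have positive weight, by Lemma~\ref{lemm:mixture} and because $\gamma$ is even. The box $R$ has weight one, so it cannot overlap any other box of positive weight. It must therefore be one of the boxes $R-s_L+\ell$, which means that $s_L\in L$.
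\end{proof}

\end{document}
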